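\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[textwidth=16cm,textheight=23.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On the Davenport constant of groups with large invariant factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=C_{n_1}\oplus\ldots\oplus C_{n_s}$ with $1<n_1\mid\ldots\mid n_s$. The length $\dd(G)$ of a longest zero-sum free sequence over $G$ is at least $\dd^*(G)=\sum(n_i-1)$, and it was proved recently that equality holds for $C_n^r$ when $n$ is large in terms of $r$. We show that there is no such theorem for $C_n^r\oplus C_{kn}$. If a prime $p$ divides $n$ but not $k$, then this group satisfies
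$\dd(G)-\dd^*(G)\ge(p-1)\min\{k-1,\lfloor r/(2p+1)\rfloor\}$.
In particular, equality fails for $C_n^5\oplus C_{kn}$ for all even $n$ and all odd $k\ge3$. In rank nine the difference can be as large as $n_1$, while $n_1$ and all quotients $n_{i+1}/n_i\ne1$ are arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $G=C_{n_1}\oplus\ldots\oplus C_{n_s}$ be a finite abelian group with invariant factors $1<n_1\mid\ldots\mid n_s$. Write $\dd(G)$ for the length of a longest zero-sum free sequence over $G$, so that $\mathsf D(G)=\dd(G)+1$ is the Davenport constant. Taking $n_i-1$ copies of a generator of each summand gives
\[
\dd(G)\ \ge\ \dd^*(G)=\sum_{i=1}^s(n_i-1). \tag{$*$}
\]
Equality holds for $p$-groups and in rank at most two \cite{Ol}. A basic problem of zero-sum theory is to understand for which other groups it holds.

The groups $C_n^r$ are now understood in two opposite ranges. Gao, Geroldinger, Wang and Zeng \cite[Theorems 1.1 and 1.2]{GGWZ} proved that $(*)$ is strict if $n$ is not a prime power and $r$ is large in terms of $n$, and that $(*)$ is an equality if $n$ is large in terms of $r$. The second result suggests that, in bounded rank, strict inequality requires a small parameter in the list of invariant factors. The standard examples point the same way. They are
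\begin{itemize}
\item Baayen's group $C_2^4\oplus C_6$ (see \cite{EB});
\item the groups $C_m\oplus C_n^2\oplus C_{2n}$ with odd $m\mid n$ and $m\ge3$, due to Geroldinger and Schneider \cite{GS};
\item the groups $C_2^i\oplus C_{2n}^{5-i}$ with $i\in[1,4]$ and odd $n\ge3$, a series completed by Geroldinger, Liebmann and Philipp \cite{GLP};
\item Wang's groups $C_m\oplus C_{3m}^3\oplus C_{6m}$, for which $\dd(G)-\dd^*(G)\ge m$ \cite{Wa}.
\end{itemize}
In each case, $n_1$ or one of the quotients $n_{i+1}/n_i$ equals $2$. Mazur \cite{Ma} and Liu \cite{Li} obtained lower bounds for $\dd(G)-\dd^*(G)$ which grow logarithmically with the rank when the exponent is fixed. Their groups are $C_2^r\oplus C_{2k}$ and $C_n^r\oplus C_{kn}$, respectively.

We show that large invariant factors and large quotients do not force equality, even if only one factor of a homocyclic group is enlarged. Theorem \ref{main} gives lower bounds for $C_n^r\oplus C_{kn}$ in which $n$ enters only through a chosen prime divisor, or a chosen squarefree divisor. It has the following consequences (Corollary \ref{cor}).
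\begin{itemize}
\item If $n$ is even and $k\ge3$ is odd, then $(*)$ is strict from rank six on. The difference grows linearly with $r$ as long as $r\le5(k-1)$.
\item For every fixed $k\ge2$, the integers $n$ for which $(*)$ is an equality have upper density $O_k(1/\log r)$. For $k=1$, by contrast, equality holds for all but finitely many $n$.
\item In rank nine one can have $\dd(G)-\dd^*(G)\ge n_1$, with $n_1$ and all quotients $n_{i+1}/n_i\ne1$ arbitrarily large.
\end{itemize}
The conjecture that equality holds in rank three is not settled here, and neither is Wang's question whether the difference is unbounded in some rank below five.

The proof uses sequences with integer weights such that all non-trivial zero-sum subsequences have the same weight. This idea underlies Baayen's example and the work of Mazur and Liu. In the terminology of Pop, Rad and \c{T}urca\c{s} \cite{PRT}, such weights give a separator of degree one. What is new is a construction of sufficiently long sequences of this kind over $C_n^\rho$ with $\rho$ independent of $n$.

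\section{Preliminaries}\label{2}

We write $\N$ for the positive integers and $[a,b]=\{x\in\Z\mid a\le x\le b\}$. A \emph{sequence} $S=g_1\cdot\ldots\cdot g_l$ over an additive abelian group is a finite unordered list of elements, with repetition allowed. Its length is $|S|=l$ and its sum is $\sigma(S)=g_1+\ldots+g_l$. A subsequence is \emph{non-trivial} if it has positive length, and $S$ is \emph{zero-sum free} if no non-trivial subsequence has sum zero. For $m\in\N$ and $x\in\Z$ we set
\[
\delta_m(x)=\begin{cases}1&\text{if } m\mid x,\\ 0&\text{otherwise.}\end{cases}
\]
All linear forms are homogeneous and have integer coefficients.

Fix $n\ge2$, and let $\rho,\gamma,a\in\N$. A sequence $U$ over $C_n^\rho\oplus\Z$ has \emph{type} $(\rho,\gamma,a)$ if
\begin{itemize}
\item $|U|=\rho(n-1)+n+\gamma$, and
\item every non-trivial subsequence $T$ of $U$ with $\sigma(T)\in\{0\}\oplus\Z$ satisfies $\sigma(T)=(0,an)$.
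\end{itemize}

We shall describe such sequences by linear forms. Given forms $\ell_1,\ldots,\ell_\rho,W$ in variables $z_1,\ldots,z_s$, let $g_i\in C_n^\rho\oplus\Z$ be the vector of coefficients of $z_i$, with the first $\rho$ entries reduced modulo $n$. Given bounds $\mu_i$, put $U=g_1^{\mu_1}\cdot\ldots\cdot g_s^{\mu_s}$. The second condition above then says that $W(z)=an$ for every non-zero vector $z\in\prod_i[0,\mu_i]$ satisfying
\[
\ell_1(z)\equiv\ldots\equiv\ell_\rho(z)\equiv0\pmod n .
\]

\begin{lemma}\label{transfer}
Suppose that there is a sequence of type $(\rho,\gamma,a)$. Let $G=C_n^r\oplus C_{kn}$, where $k\ge2$ and $\gcd(a,k)=1$. Then
\[
\dd(G)-\dd^*(G)\ \ge\ \gamma\,\min\bigl\{k-1,\lfloor r/\rho\rfloor\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $U$ be of type $(\rho,\gamma,a)$, and let $j$ be the minimum in the statement. Write
\[
G=H_1\oplus\ldots\oplus H_j\oplus H'\oplus\langle e\rangle,
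\]
where each $H_i$ is a copy of $C_n^\rho$, $H'\cong C_n^{r-j\rho}$, and $\ord(e)=kn$. Choose $c\in\Z$ with $ca\equiv1\pmod k$. Let $U_i$ be the image of $U$ under the map $(h,w)\mapsto h+cwe$, where $h$ is placed in $H_i$. Let $V$ be a zero-sum free sequence over $H'$ of length $(r-j\rho)(n-1)$. Then
\[
S=U_1\cdot\ldots\cdot U_j\,V\,e^{(k-j)n-1}
\]
has length $r(n-1)+kn-1+j\gamma=\dd^*(G)+j\gamma$.

Let $T$ be a zero-sum subsequence of $S$. Projection to $H'$ shows that $T$ uses no term of $V$. Projection to $H_i$ shows that the part of $T$ taken from $U_i$ is either trivial or has sum $can\,e=ne$. Suppose that $j'$ of these parts are non-trivial and that $T$ uses $z$ of the final copies of $e$. Then $kn$ divides $j'n+z$. Since $0\le j'n+z\le kn-1$, we get $j'=z=0$. Thus $S$ is zero-sum free.
\end{proof}

The next lemma expresses the simultaneous vanishing of two variables by a bounded number of congruences. For $m=p$ it amounts to counting the lines through the origin of $\mathbb F_p^2$. For general $m$, the form $px+b$ keeps the number of terms independent of the power of $p$ in $m$.

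\begin{lemma}\label{prime}
Let $p$ be a prime dividing $m\in\N$. For $x,b\in\Z$ put
\[
E_{p,m}(x,b)=\sum_{i=0}^{p-1}\delta_m\Bigl(x+i\,\frac mp\,b\Bigr)+\delta_m(px+b)-\delta_m(px).
\]
Then $E_{p,m}(x,0)=p\,\delta_m(x)$, and $E_{p,m}(x,b)=0$ whenever $p\nmid b$.
\end{lemma}

\begin{proof}
The first assertion is clear. If $p\nmid b$, then the numbers $i(m/p)b$ run once through the multiples of $m/p$ modulo $m$. The sum over $i$ therefore equals $\delta_{m/p}(x)=\delta_m(px)$. Moreover, $\delta_m(px+b)=0$ because $p\nmid px+b$.
\end{proof}

\begin{lemma}\label{squarefree}
Let $q>1$ be a squarefree divisor of $n$, let $t\in\N$, and put $L=\prod_{p\mid q}(p+2)^t$. There are linear forms $\chi_1,\ldots,\chi_L$ in $x,b_1,\ldots,b_t$ with $\chi_1=x$, and signs $s_1,\ldots,s_L\in\{-1,1\}$, such that
\begin{equation}\label{identity}
\sum_{i=1}^L s_i\,\delta_n\bigl(\chi_i(x,b)\bigr)=
\begin{cases}q^t\,\delta_n(x)&\text{if } b=0,\\ 0&\text{otherwise}\end{cases}
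\end{equation}
for all $x\in\Z$ and $b\in[0,q-1]^t$. In particular, $s_1+\ldots+s_L=q^t$.
\end{lemma}

\begin{proof}
First let $t=1$. Write $n=n'\prod_{p\mid q}m_p$, where $m_p$ is the largest power of $p$ dividing $n$, and consider
\[
\delta_{n'}(x)\prod_{p\mid q}E_{p,m_p}(x,b).
\]
For $b=0$ this equals $q\,\delta_n(x)$. If $b\in[1,q-1]$, then some prime divisor of the squarefree number $q$ does not divide $b$, so the product vanishes by Lemma \ref{prime}.

Expanding gives $\prod_{p\mid q}(p+2)$ terms of the shape $\pm\delta_{n'}(x)\prod_p\delta_{m_p}(\lambda_p(x,b))$, with linear forms $\lambda_p$. By the Chinese Remainder Theorem there is a linear form $\chi$ whose coefficients agree with those of $x$ modulo $n'$ and with those of $\lambda_p$ modulo $m_p$, for every $p\mid q$. The term then equals $\pm\delta_n(\chi(x,b))$. For the term in which every $\lambda_p$ is $x$, we take $\chi=x$.

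For $t>1$, take the identity for $t-1$ and multiply it by $q\,\delta_q(b_t)$. Rewrite each product $q\,\delta_q(b_t)\,\delta_n(\chi_i)$ by the case $t=1$, applied to the pair $(\chi_i,b_t)$. This gives \eqref{identity}, and $x$ is again among the forms. The last assertion follows on setting $x=0$ and $b=0$.
\end{proof}

\section{The Main Theorem and its Corollary}\label{3}

\begin{theorem}\label{main}
Let $G=C_n^r\oplus C_{kn}$ with $n,k\ge2$ and $r\ge1$.
\begin{enumerate}
\item If $p$ is a prime with $p\mid n$ and $p\nmid k$, then
\[
\dd(G)-\dd^*(G)\ \ge\ (p-1)\,\min\Bigl\{k-1,\Bigl\lfloor\frac r{2p+1}\Bigr\rfloor\Bigr\}.
\]
\item Let $q>1$ be a squarefree divisor of $n$ with $\gcd(q,k)=1$, let $t\in\N$, and put $L=\prod_{p\mid q}(p+2)^t$. Then
\[
\dd(G)-\dd^*(G)\ \ge\ t(q-1)\,\min\Bigl\{k-1,\Bigl\lfloor\frac r{2L-1}\Bigr\rfloor\Bigr\}.
\]
\end{enumerate}
\end{theorem}

The integers $n$ and $k$ need not be coprime. The same bounds hold for every group whose invariant factors include $r$ copies of $n$ and one copy of $kn$. Indeed, for each further invariant factor $m$ we may append $m-1$ copies of a generator of the corresponding summand.

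\begin{proof}[Proof of Theorem \ref{main}]
1. By Lemma \ref{transfer} it suffices to construct a sequence of type $(2p+1,p-1,p)$. Put $m=n/p$. We use the variables
\[
u_0,\ldots,u_{p-1},\ v_0,\ldots,v_{p-1},\ w_0,w_1\in[0,n-1],\qquad b\in[0,p-1],\qquad \varepsilon\in[0,1],
\]
and we write $x=u_0$. Their bounds add up to
\[
(2p+2)(n-1)+p=(2p+1)(n-1)+n+(p-1),
\]
which is the required length. The $2p+1$ congruences modulo $n$ are
\begin{align}
u_i-x-imb&\equiv0 &&\text{for } i\in[1,p-1],\label{c1}\\
v_i+x+imb+\varepsilon&\equiv0 &&\text{for } i\in[0,p-1],\label{c2}\\
w_0+px+\varepsilon&\equiv0,\label{c3}\\
w_1+px+b+\varepsilon&\equiv0,\label{c4}
\end{align}
and the weight is
\[
W=\sum_{i=0}^{p-1}(u_i+v_i+\varepsilon)+(b+w_1-w_0).
\]
Consider a non-zero solution within the given bounds. We must show that $W=pn$. By \eqref{c1} and \eqref{c2}, every $u_i+v_i+\varepsilon$ is a multiple of $n$ in $[0,2n-1]$. By \eqref{c3} and \eqref{c4}, we have $w_1\equiv w_0-b\pmod n$.

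\smallskip\noindent
CASE 1: $\varepsilon=1$.

Every $u_i+v_i+\varepsilon$ is positive and hence equals $n$. By \eqref{c3} we have $w_0\equiv-1\pmod p$. Therefore $w_0\ge p-1\ge b$, and so $w_1=w_0-b$. It follows that $W=pn$.

\smallskip\noindent
CASE 2: $\varepsilon=0$.

Here $u_i+v_i$ equals $0$ if $n$ divides $x+imb$, and it equals $n$ otherwise. We claim that
\begin{equation}\label{carry}
b+w_1-w_0=n\bigl(\delta_n(px)-\delta_n(px+b)\bigr).
\end{equation}
For $b=0$ both sides vanish. Let $b\ge1$, so that $\delta_n(px+b)=0$. If $n\mid px$, then $w_0=0$ and $w_1=n-b$. If $n\nmid px$, then $w_0$ is a positive multiple of $p$, whence $w_0>b$ and $w_1=w_0-b$. This proves \eqref{carry}, and we obtain
\[
W=n\bigl(p-E_{p,n}(x,b)\bigr).
\]
If $x=b=0$, then \eqref{c1}--\eqref{c4} force all variables to vanish, which was excluded. Thus $E_{p,n}(x,b)=0$ by Lemma \ref{prime}, and again $W=pn$.

\medskip
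2. We construct a sequence of type $(2L-1,t(q-1),q^t)$ and apply Lemma \ref{transfer}. Let $\chi_i$ and $s_i$ be as in Lemma \ref{squarefree}. The variables are
\[
u_1,\ldots,u_L,\ v_1,\ldots,v_L\in[0,n-1],\qquad b\in[0,q-1]^t,\qquad\varepsilon\in[0,1],
\]
and we write $x=u_1$. The bounds add up to $(2L-1)(n-1)+n+t(q-1)$. We impose the $2L-1$ congruences
\[
u_i\equiv\chi_i(x,b)\quad(i\in[2,L]),\qquad v_i\equiv-\chi_i(x,b)-\varepsilon\quad(i\in[1,L])
\]
modulo $n$, and we set
\[
W=\sum_{i=1}^Ls_i(u_i+v_i+\varepsilon).
\]
Note that $u_1=\chi_1(x,b)$ holds by definition. Consider a non-zero solution within the bounds.

If $\varepsilon=1$, then $u_i+v_i+\varepsilon=n$ for all $i$, so $W=n\sum_is_i=q^tn$. If $\varepsilon=0$, then $(x,b)\ne(0,0)$ and $u_i+v_i=n\bigl(1-\delta_n(\chi_i(x,b))\bigr)$. The left side of \eqref{identity} vanishes at $(x,b)$, and therefore $W=q^tn$ in this case too.
\end{proof}

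By \cite[Theorem 1.2]{GGWZ}, for each $r$ only finitely many of the groups $C_n^r$ satisfy $\dd(G)>\dd^*(G)$. The following corollary shows how different the neighbouring groups are. Its last part uses the lifting construction of Wang \cite[Section 3.2]{Wa}, whose short proof we repeat.

\begin{corollary}\label{cor}\
\begin{enumerate}
\item If $n\ge2$ is even, $k\ge3$ is odd and $G=C_n^r\oplus C_{kn}$, then
\[
\dd(G)-\dd^*(G)\ge\min\{k-1,\lfloor r/5\rfloor\}.
\]
\item Let $k\ge2$ and $M\in\N$. For $r\ge2$, the set of all $n\ge 2$ such that $G=C_n^r\oplus C_{kn}$ satisfies $\dd(G)-\dd^*(G)<M$ has upper density $O_{k,M}(1/\log r)$.
\item If $m\ge2$, $n\ge2$ is even, $k\ge3$ is odd and $G=C_m^3\oplus C_{mn}^5\oplus C_{kmn}$, then
\[
\dd(G)-\dd^*(G)\ge m.
\]
\end{enumerate}
In particular, for no rank $s\ge6$ is there a constant $C$ such that equality holds in $(*)$ whenever $n_1>C$ and every quotient $n_{i+1}/n_i$ is either $1$ or larger than $C$. For $s\ge9$, these conditions do not even bound $\dd(G)-\dd^*(G)$.
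\end{corollary}

\begin{proof}
1. This is Theorem \ref{main}.1 with $p=2$.

2. By Theorem \ref{main}.1, such an $n$ has no prime divisor $p$ with $M<p\le(r-1)/2$ and $p\nmid k$. The integers with this property have density $\prod(1-1/p)$, where the product runs over these primes. By Mertens' theorem this is $O_{k,M}(1/\log r)$.

3. Let $G_0=C_n^5\oplus C_{kn}$. For $p=2$, the proof of Theorem \ref{main}.1 uses eight variables. Together with the element $e$ of Lemma \ref{transfer}, they give a zero-sum free sequence
\[
S=g_1^{\mu_1}\cdot\ldots\cdot g_9^{\mu_9}
\]
over $G_0$ of length $5(n-1)+kn$. Each of $u_1,v_0,v_1,w_0,w_1$ occurs only in its own congruence, and with coefficient $1$. Hence $g_1,\ldots,g_9$ generate $G_0$.

Let $\Lambda$ be the kernel of the epimorphism $\Z^9\to G_0$ defined by these elements. Its elementary divisors are $1,1,1,n,n,n,n,n,kn$, so that $\Z^9/m\Lambda\cong G$. Let $h_1,\ldots,h_9$ be the images of the unit vectors in this quotient, and put
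\[
S'=\prod_{i=1}^9h_i^{m(\mu_i+1)-1}.
\]
A zero-sum subsequence of $S'$ is given by a vector $mz$ with $z\in\Lambda$ and $z_i\in[0,\mu_i]$ for all $i$. Since $S$ is zero-sum free, $z=0$. Thus $S'$ is zero-sum free, and
\[
|S'|=m(|S|+9)-9=5mn+kmn+4m-9=\dd^*(G)+m.
\]
The final assertions follow from 1 and 3 by adjoining further copies of the smallest cyclic factor.
\end{proof}

\begin{remark}\label{rem}
The difference is unbounded, uniformly in $n$, also when $k$ is small. Taking $q=p$ in Theorem \ref{main}.2 gives
\[
\dd(G)-\dd^*(G)\ge(p-1)\Bigl\lfloor\log_{p+2}\frac{r+1}2\Bigr\rfloor
\]
for all $n,k\ge2$ with $p\mid n$ and $p\nmid k$.

If $n$ has many small prime divisors, the bound is nearly linear. Fix $k\ge2$, let $q$ be the product of the primes $p\le y$ with $p\nmid k$, and put $r=2\prod_{p\mid q}(p+2)-1$. For large $y$, the estimates of Mertens and Chebyshev give $r=O\bigl(q(\log\log q)^2\bigr)$. Theorem \ref{main}.2 with $t=1$ then yields
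\[
\dd(G)-\dd^*(G)\ \ge\ q-1\ \ge\ \frac{c_0\,r}{(\log\log r)^2}
\]
for every multiple $n$ of $q$, with an absolute constant $c_0>0$.

The hypothesis $p\nmid k$ cannot simply be dropped, because equality holds in $(*)$ when $n$ and $k$ are both powers of $p$.
\end{remark}

\section{Description of the Examples of Small Rank}\label{4}

Let $n=2m$ be even. In the case $p=2$, denote the left sides of \eqref{c1}--\eqref{c4} by $\ell_1,\ldots,\ell_5$, numbered so that they contain $u_1,v_0,v_1,w_0,w_1$, respectively.

Let $k\ge3$ be odd and put $c=(k+1)/2$. Write $C_n^5\oplus C_{kn}=\langle e_1\rangle\oplus\ldots\oplus\langle e_5\rangle\oplus\langle e\rangle$ with $\ord(e_i)=n$ and $\ord(e)=kn$. The variables $x,u_1,v_0,v_1,w_0,w_1,b,\varepsilon$ correspond, in this order, to the elements
\begin{align*}
g_1&=-e_1+e_2+e_3+2e_4+2e_5+ce, & g_5&=e_4-ce,\\
g_2&=e_1+ce, & g_6&=e_5+ce,\\
g_3&=e_2+ce, & g_7&=-me_1+me_3+e_5+ce,\\
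g_4&=e_3+ce, & g_8&=e_2+e_3+e_4+e_5+2ce.
\end{align*}
The zero-sum free sequence of length $\dd^*(C_n^5\oplus C_{kn})+1$ constructed above is
\[
g_1^{n-1}g_2^{n-1}g_3^{n-1}g_4^{n-1}g_5^{n-1}g_6^{n-1}\,g_7\,g_8\,e^{(k-1)n-1}.
\]

For $k=3$ one coordinate can be saved, so that
\[
\dd(C_n^4\oplus C_{3n})>\dd^*(C_n^4\oplus C_{3n})\qquad\text{for every even } n\ge 2.
\]
To see this, use $\ell_1,\ell_2,\ell_3,\ell_5$ modulo $n$ and $W$ modulo $3n$ as coordinates, and enlarge the range of $w_0$ to $[0,2n-1]$. The resulting sequence has length $7n-4=\dd^*(C_n^4\oplus C_{3n})+1$.

Consider a zero-sum subsequence. Since $W=\ell_1+\ell_2+\ell_3-\ell_4+\ell_5$, it also satisfies $\ell_4\equiv0\pmod n$. Write $w_0=w_0'+zn$ with $w_0'\in[0,n-1]$ and $z\in[0,1]$. Replacing $w_0$ by $w_0'$ gives a solution of \eqref{c1}--\eqref{c4} within the original bounds. If that solution were non-zero, we would have $W=(2-z)n$, which is not divisible by $3n$. Hence it is zero, and $W=-zn$ forces $z=0$. Thus the subsequence is trivial.

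\end{document}
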